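\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thmx}{Theorem}
\renewcommand{\theThmx}{\Alph{Thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfG}{\mathsf G}
\newcommand{\dd}{\mathrm d}
\newcommand{\LF}{L_{\mathrm F}}
\newcommand{\LV}{L_{\mathrm V}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[2]{\medskip\noindent\emph{\underline{Step #1}: #2}}

\title{\textbf{Universality of the critical exponents and of the volume of loop--$O(n)$ planar maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
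\maketitle

\begin{abstract}
We consider the loop--$O(n)$ model on bipartite planar maps with bounded face degrees, where loops may cross faces in arbitrary ways and with arbitrary weights, subject to an aperiodicity condition. No exact solution is known in this generality. We prove that the partition function always has one of the behaviours predicted by Borot, Bouttier and Guitter, and we determine the scaling limit of the volume at every non-generic critical point, for all $n\in(0,2]$.

When the mean volume is finite, the limit is the law obtained by A\"id\'ekon, Da Silva and Hu for rigid loops on quadrangulations, and the string susceptibility exponent takes its KPZ value. When it is infinite, the limit is the Liouville dual of that law. We show that this second case does occur.

We also construct the whole non-generic critical line for a range of models on quadrangulations where loops may turn, including the model in which all visited faces have the same weight.
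\end{abstract}

\tableofcontents

\section{Introduction}

Planar maps decorated with a critical loop--$O(n)$ model are expected to discretise Liouville quantum gravity (LQG) together with a conformal loop ensemble (CLE). Part of this prediction is \emph{universality}: the large-scale behaviour should depend on $n$ and on the phase, but not on how loops are allowed to cross faces. The known proofs of critical behaviour start from an exact solution, and so they apply only to very particular local rules.

In this paper we prove universality of the \textbf{critical exponents} and of the \textbf{volume} (the number of vertices) for the general bipartite model of Borot, Bouttier and Guitter \cite{BBG}. We do not solve the model. Instead, we show that its partition functions are positive solutions of a linear equation, and we classify the possible behaviours of such solutions.

\subsection{Loop--$O(n)$ planar maps}

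\para{Definition of the loop model.}
Our maps are planar, rooted and bipartite. The perimeter of a map is the degree of its root face. A loop configuration is a family of disjoint simple cycles of the dual map that avoid the root face. The weight of a loop-decorated map is the product of the following factors:
\begin{itemize}
\item $n>0$ for each loop;
\item $g_m\ge0$ for each unvisited internal face of degree $2m$;
\item $h_{i,j}=h_{j,i}\ge 0$ for each visited face of degree $i+j+2$ which has $i$ uncrossed edges on one side of the loop and $j$ on the other.
\end{itemize}
We assume that finitely many of these weights are non-zero, that $h_{0,0}=0$, and that $h_{i,j}=0$ when $i+j$ is odd. Set
\[
H(x,y):=\sum_{i,j\ge0}h_{i,j}x^iy^j .
\]
On quadrangulations, $g=g_2$ and $H(x,y)=h_1xy+h_2(x^2+y^2)$, where $h_1$ is the weight of a face crossed straight and $h_2$ that of a face where the loop turns. The \textbf{rigid} model is $h_2=0$, and the \textbf{isotropic} model is $h_1=h_2$. Throughout, we make the aperiodicity assumption
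\begin{equation}\label{eq:aper}
\gcd\{i:\ h_{i,j}>0\text{ for some }j\}=1 .
\end{equation}
On quadrangulations this means $h_1>0$. (When $h_1=0$, the total mass in Lemma~\ref{lem:ring} below is $2$ instead of $1$, which amounts to doubling $n$.)

Let $F_p$ be the total weight of loop-decorated maps of perimeter $2p$, with $F_0=1$. The parameters are \emph{admissible} if all the $F_p$ are finite. We then write $\bbP^{(p)}$ for the normalised measure, $V$ for the volume and $\overline V(p):=\bbE^{(p)}[V]$.

\para{Phases.}
Let $t_*>0$ be defined by $H(\sqrt{t_*},\sqrt{t_*})=1$. Admissible parameters are called \textbf{non-generic critical} if $F_p^{1/p}\to t_*$. For $n\in(0,2]$ and $x\ge1$, set
\[
b:=\frac1\pi\arccos\frac n2,\qquad
(L_-(x),L_+(x)):=\begin{cases}(x^{-b},\,x^{b})&\text{if }n<2,\\ (1,\,1+\ln x)&\text{if }n=2.\end{cases}
\]
The prediction is that a non-generic critical model falls in one of two cases:
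\begin{equation}\label{eq:cases}
F_p\sim C\,t_*^{\,p}\,p^{-2}\LF(p),\qquad \LF=L_+\ \ \text{(Case }(+))\quad\text{or}\quad \LF=L_-\ \ \text{(Case }(-)).
\end{equation}
For $n<2$, Case $(+)$ is the \textbf{dense} phase and Case $(-)$ the \textbf{dilute} phase. The associated stable index and LQG parameter are
\[
\alpha=\tfrac32-b,\quad \gamma^2=4(1-b)\quad\text{in Case }(+),\qquad
\alpha=\tfrac32+b,\quad \gamma^2=\tfrac4{1+b}\quad\text{in Case }(-).
\]

\subsection{Previously known results}

\para{Critical exponents.}
The exponents $2\pm b$ were found by matrix integrals for loops that visit triangles only \cite{Kos89,KS,EK}. Le Gall and Miermont \cite{LGM} proposed that the gasket, the part of the map outside all loops, is then a Boltzmann map with large faces. Borot, Bouttier and Guitter \cite{BBG} introduced the gasket decomposition for the models above. \emph{Assuming} that $F_p\sim Ct^pp^{-a}$, they showed that $a\in\{\frac32,\frac52,2-b,2+b\}$. They verified the assumption for rigid loops by solving that model, and later solved a model on triangles with bending energy \cite{BBG2}.

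The rigid phase diagram was made fully rigorous by Budd and Chen \cite{Budd} for $n<2$. The rigid model with $n=2$ was treated in \cite{ADH,Kam}, and the fully packed model on triangulations in \cite{BDS}. To our knowledge, for the isotropic model on quadrangulations neither the power law nor the existence of a non-generic critical point had been proved.

\para{The volume.}
The following results concern rigid loops. Budd \cite{Budd} found the asymptotics of $\overline V(p)$. Chen, Curien and Maillard \cite{CCM} showed that the perimeters of the nested loops converge to a multiplicative cascade $Z_\alpha$, and conjectured the scaling limit of $V$. A\"id\'ekon, Da Silva and Hu \cite{ADH} proved this conjecture on quadrangulations and extended it to $n=2$, by a truncated second moment method. The limit laws have Laplace transforms of the form
\begin{equation}\label{eq:psi}
\psi_{\alpha,\theta}(\lambda):=\bbE\big[\exp(-\lambda^{2/\theta}/Y)\big],\qquad Y\sim\mathrm{Gamma}(\alpha-\tfrac12).
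\end{equation}
We write $X_{\alpha,\theta}$ for a random variable with this Laplace transform.

\para{CLE on LQG.}
In the dilute phase, $X_{\alpha,2}=1/Y$ is a multiple of the area of a unit-boundary $\gamma$--quantum disc \cite{AG}. Convergence under a conformal embedding has recently been announced for Fortuin--Kasteleyn maps \cite{OAI}. That work concerns a different model, with no dilute phase. We do not address embeddings here, nor non-bipartite maps.

\subsection{Main results and outline}

\para{Statement of the main results.}
Our first result proves the prediction of \cite{BBG}.

\begin{Thmx}\label{thm:A}
For all admissible parameters, $t:=\lim F_p^{1/p}$ exists and $t\le t_*$.
\begin{itemize}
\item[(i)] If $t<t_*$, then $F_p\sim Ct^pp^{-3/2}$ or $F_p\sim Ct^pp^{-5/2}$. With $\bbP^{(p)}$--probability tending to $1$, the faces of the gasket have degree $O(\ln p)$.
\item[(ii)] If $t=t_*$, then $n\le2$ and \eqref{eq:cases} holds. The gasket is a critical Boltzmann map, with weights $\hat g_m\sim n\,t_*^{-2m}F_m$.
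\end{itemize}
\end{Thmx}

In particular, for $n<2$ the gasket of any non-generic critical model belongs to the class of maps with large faces whose metric scaling limits are studied in \cite{LGM,CMR}.

We turn to the volume. We shall see that $\overline V(p)$ is finite either for all $p\ge1$ or for none. Set $\LV:=L_+$ if it is finite and $\LV:=L_-$ otherwise, and let
\[
v(p):=\frac{p^2}{\LF(p)\LV(p)} .
\]
Let $\theta$ be the index of regular variation of $v$. The possible values of $v(p)$ are asymptotically as follows.
\[
\begin{array}{l|cccc}
& n<2,\ (-) & n<2,\ (+) & n=2,\ (-) & n=2,\ (+)\\ \hline
\overline V<\infty & p^2 & p^{2-2b} & p^2/\ln p & p^2/(\ln p)^2\\
\overline V=\infty & p^{2+2b} & p^2 & p^2 & p^2/\ln p
\end{array}
\]

\begin{Thmx}\label{thm:B}
For all non-generic critical parameters, there is a constant $c_*>0$ such that under $\bbP^{(p)}$, as $p\to\infty$,
\begin{equation}\label{eq:main}
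\frac{V}{v(p)}\ \xrightarrow{(\mathrm d)}\ c_*X_{\alpha,\theta}.
\end{equation}
If the mean volume is finite, the following also hold.
\begin{itemize}
\item[(i)] $\overline V(p)\sim\Lambda p^2L_-(p)/\LF(p)$ for some $\Lambda>0$. When $n<2$, $V/\overline V(p)$ converges in distribution to $X_{\alpha,\theta}/\bbE[X_{\alpha,\theta}]$.
\item[(ii)] For fixed $p\ge1$, as $N\to\infty$,
\[
\bbE^{(p)}[V\mathbf 1_{\{V>N\}}]\sim\begin{cases}C_p\,N^{1-4/\gamma^2}&\text{if }n<2,\\ C_p/\ln N&\text{if }n=2.\end{cases}
\]
\end{itemize}
\end{Thmx}

For rigid quadrangulations this recovers the main theorem of \cite{ADH}, except that we do not compute the constant when $n=2$. The exponent $1-4/\gamma^2$ in (ii) is the KPZ value of the string susceptibility. The convergence \eqref{eq:main} holds jointly with the perimeters and volumes of all the nested loops, see Corollary~\ref{cor:joint}.

When $n<2$, the law in the infinite mean case is that of a $\gamma^2/4$--stable subordinator evaluated at an independent variable with the finite mean law. This is how the dual Liouville measure is built from the usual one \cite{BJRV}. Such duality has been exhibited for block-weighted maps \cite{DG}. Proposition~\ref{prop:dual} shows that it also arises in a loop--$O(n)$ model with bounded degrees, so the law of the volume is not determined by $n$ and the phase alone.

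Our last result constructs the critical line on quadrangulations, from the rigid model to the isotropic one.

\begin{Thmx}\label{thm:C}
Consider quadrangulations with $n\in(0,2]$ and a fixed ratio $h_2/h_1\in[0,1]$. There exist $\lambda_0>0$ and an affine function $\tau:[0,\lambda_0]\to(0,\infty)$ such that the parameters are non-generic critical if and only if
\[
g=\frac{\lambda}{\tau(\lambda)^2},\qquad h_1+2h_2=\frac1{\tau(\lambda)}\qquad\text{for some }\lambda\in[0,\lambda_0].
\]
Case $(+)$ holds for $\lambda<\lambda_0$ and Case $(-)$ for $\lambda=\lambda_0$. At these points the mean volume is finite, and increasing any weight destroys admissibility.
\end{Thmx}

The same conclusion holds for every polynomial $H$ when $n$ is small enough, see Appendix~\ref{app:construct}.

The proofs rest on the following observation. Suitably normalised, both $F_p$ and its pointed version solve an equation
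\[
f(x)=\text{source}+\sum_{m\ge1}\frac{(Bf)(m)}{x+m},
\]
where the matrix $B\ge0$ counts the rings of faces visited by a loop. Although $B$ is complicated, it acts asymptotically as multiplication by $\frac n{2\pi}$ on functions of this form. Positivity and a Mellin transform then leave only two possible behaviours for $f$, which gives Theorem~\ref{thm:A}. For the volume, we give a weight $u<1$ to each vertex. This multiplies $B$ by an exponential damping factor and changes nothing else. The damped equation has a scaling limit with a unique positive solution, and a Tauberian argument gives Theorem~\ref{thm:B}.

Linear integral equations for the model already appear in \cite{BBG}. Their continuum versions and the Bessel function solutions go back to the physics literature \cite{Kos92,KS}. Decomposing a pointed map along the loops around the marked vertex is also standard \cite{BBD,Budd,ADH}. What we add is a rigorous analysis that needs no information on $B$ beyond its symmetry and the rough estimates of Lemma~\ref{lem:ring}.

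\para{Organisation of the paper.}
Section~\ref{sec:prelim} recalls the gasket decomposition and estimates the rings. Section~\ref{sec:linear} classifies the positive solutions of the linear equation and proves Theorem~\ref{thm:A}. Section~\ref{sec:pointed} deals with pointed maps, and Section~\ref{sec:scaling} proves Theorem~\ref{thm:B}. Appendix~\ref{app:construct} proves Theorem~\ref{thm:C}, and Appendix~\ref{app:dual} gives a model with infinite mean volume. The positive constants $c,C$ may depend on the weights and change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boltzmann maps}

Let $\beta_m:=4^{-m}\binom{2m}m$, so that $\beta_m=(\pi m)^{-1/2}(1+O(1/m))$. Let $W_p(u,\hat g)$ be the total weight of maps of perimeter $2p$ without loops, with weight $u>0$ per vertex and $\hat g_m$ per internal face of degree $2m$. Thus $W_0=u$. By the Bouttier--Di Francesco--Guitter bijection (see \cite{BDG,MM} and \cite[Section 3.1]{BBG}), the $W_p$ are finite if and only if the equation
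\begin{equation}\label{eq:t}
\frac t4=u+\frac12\sum_{m\ge1}\beta_m\hat g_mt^m
\end{equation}
has a positive solution. If $t=t(u,\hat g)$ is the smallest one, then $W_p=\beta_p\int_0^ut(u',\hat g)^p\,\dd u'$. Changing variables through \eqref{eq:t} gives
\begin{equation}\label{eq:Wexplicit}
W_p=\beta_p\Big(\frac{t^{p+1}}{4(p+1)}-\frac12\sum_{m\ge1}\frac m{p+m}\beta_m\hat g_mt^{p+m}\Big).
\end{equation}
Set $q_m:=\hat g_mt^m$, $w_p:=W_pt^{-p}$ and
\[
\sigma:=u-\frac12\sum_{m\ge1}(m-1)\beta_mq_m .
\]
By convexity, a solution of \eqref{eq:t} is the smallest one if and only if $\sigma\ge0$. The weights are called \emph{critical} if $\sigma=0$. Substituting \eqref{eq:t} for $t/4$ in \eqref{eq:Wexplicit}, we get
\begin{equation}\label{eq:w}
\frac{(p+1)w_p}{\beta_p}=\sigma+\frac12\sum_{m\ge2}\frac{m(m-1)\beta_mq_m}{p+m},\qquad p\ge0 .
\end{equation}
The right-hand side is non-increasing in $p$, so $w_p\le u\beta_p/(p+1)$. Differentiating \eqref{eq:Wexplicit}, and using monotone convergence when $\sigma=0$, gives the classical formulae
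\begin{equation}\label{eq:deriv}
\frac{\partial W_p}{\partial u}=\beta_pt^p,\qquad \frac{\partial W_p}{\partial\hat g_m}=\frac{p\,\beta_p\beta_m}{2(p+m)}\,t^{p+m}.
\end{equation}

\subsection{The gasket decomposition}

The faces visited by a loop form a \textbf{ring}. Let $A_{m,j}$ be the total weight of rings with outer length $2m\ge2$, inner length $2j\ge0$ and a marked outer edge. Reading the faces in order, starting from the marked one, we have
\[
A_{m,j}=[x^{2m}y^{2j}]\,\frac{x\,\partial_xH(x,y)}{1-H(x,y)}=2m\,[x^{2m}y^{2j}]\ln\frac1{1-H(x,y)} .
\]
In particular $jA_{m,j}=mA_{j,m}$ for $m,j\ge1$.

Let $F_p(u)$ be the partition function with an extra weight $u\in(0,1]$ per vertex. A loop-decorated map is obtained from its gasket by filling some of the faces with a ring and a loop-decorated map. This bijection (\cite[Sections 2.2 and 7]{BBG}, \cite{BBG2}) gives
\begin{equation}\label{eq:fixed}
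F_p(u)=W_p(u,\hat g(u)),\qquad \hat g_m(u)=g_m+n\sum_{j\ge0}A_{m,j}F_j(u).
\end{equation}
Iterating \eqref{eq:fixed} from the zero sequence counts configurations of increasing nesting depth. Hence $(F_p(u))_p$ is the smallest non-negative solution of \eqref{eq:fixed}.

\subsection{Estimates for the rings}

Let $R(m,j):=A_{m,j}t_*^{m+j}$. The next lemma says that $R(m,\cdot)$ is almost a probability measure, concentrated near $m$.

\begin{lem}\label{lem:ring}
There exist $c,C>0$ such that for all $m\ge1$,
\[
\Big|\sum_{j\ge0}R(m,j)-1\Big|\le Ce^{-cm},\qquad \sum_{j\ge0}R(m,j)\,e^{c|j-m|/\sqrt m}\le C .
\]
\end{lem}

\begin{proof}
After rescaling $x$ and $y$, we may assume $t_*=1$. For $y$ close to $1$ we have $H(0,y)<1$. Let $x_1(y),\dots,x_d(y)$ be the roots of the polynomial $1-H(\cdot,y)$. Its logarithmic derivative gives
\begin{equation}\label{eq:roots}
\sum_{j\ge0}R(m,j)y^{2j}=\sum_{i=1}^dx_i(y)^{-2m}.
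\end{equation}
There is a single positive root $x_1(y)$, and it is simple. By the triangle inequality and \eqref{eq:aper}, the other roots have strictly larger modulus. Since $x_1(1)=1$, the first claim follows. By symmetry of $H$, $x_1'(1)=-1$. Taking $y=e^{s/2}$, we obtain for some $s_0>0$ and all $|s|\le s_0$,
\[
\sum_jR(m,j)e^{s(j-m)}\le d\,\big(y\,x_1(y)\big)^{-2m}\le d\,e^{Cms^2}.
\]
Now choose $s=\pm s_0/\sqrt m$.
\end{proof}

\section{Positive solutions of the linear equation}\label{sec:linear}

\subsection{Asymptotic behaviour}

A \textbf{Stieltjes function} is a finite, non-zero function on $(0,\infty)$ of the form
\[
f(x)=\sigma+\int_{[0,\infty)}\frac{\nu(\dd y)}{x+y},
\]
where $\sigma\ge0$ and $\nu$ is a non-negative measure. Then $f(x)$ is non-increasing and $xf(x)$ is non-decreasing, so that
\begin{equation}\label{eq:reg}
\Big|\frac{f(x')}{f(x)}-1\Big|\le\frac{|x'-x|}{\min(x,x')},\qquad f(x)\ge\frac{f(1)}x\quad\text{for }x\ge1 .
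\end{equation}
The Stieltjes functions with $f(1)=1$ form a compact family. Indeed, view $\nu(\dd y)/(1+y)$, together with a mass $\sigma$ at infinity, as a probability measure on $[0,\infty]$. Along a convergent subsequence, the functions converge locally uniformly and the measures $\nu$ converge vaguely on $[0,\infty)$.

\begin{lem}\label{lem:mellin}
Let $n>0$ and let $f$ be a Stieltjes function such that, as $m\to\infty$,
\begin{equation}\label{eq:hyp}
\nu([m,m+1))=\frac n{2\pi}f(m)\big(1+O(m^{-1/2})\big).
\end{equation}
Then $\sigma=0$ and $n\le2$. Moreover, for some $C>0$, either $f(x)\sim Cx^{-1/2}L_-(x)$ or $f(x)\sim Cx^{-1/2}L_+(x)$ as $x\to\infty$.
\end{lem}

\begin{proof}
We first get some decay, and then improve it with a Mellin transform.

\step{1}{Polynomial decay.}
Since $f(1)<\infty$, \eqref{eq:hyp} shows that $U(m):=\sum_{j\ge m}f(j)/j$ is finite. Hence $\sigma=0$. It also shows that $f(m)\ge cU(m)$ for large $m$. Thus $U(m+1)\le(1-c/m)U(m)$, and $f(2m)\le2U(m)=O(m^{-c})$.

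\step{2}{A functional equation.}
Define
\[
D(z):=\int_{[1,\infty)}y^{z-1}\nu(\dd y),\qquad f_1(x):=\int_{[1,\infty)}\frac{\nu(\dd y)}{x+y}.
\]
Note that $f-f_1=O(1/x)$. Let $z_0$ be the abscissa of convergence of $D$. By \eqref{eq:hyp}, it is also that of $\sum f(m)m^{z-1}$, so $z_0\in(0,1]$ by Step 1 and \eqref{eq:reg}. For $0<\Re z<z_0$,
\begin{equation}\label{eq:mellin}
\int_0^\infty f_1(x)x^{z-1}\dd x=\frac\pi{\sin\pi z}D(z).
\end{equation}
Subtracting $\frac{2\pi}nD(z)$, we find
\begin{equation}\label{eq:DE}
\Big(\frac\pi{\sin\pi z}-\frac{2\pi}n\Big)D(z)=E(z),
\end{equation}
where
\begin{multline*}
E(z):=\int_0^1f_1(x)x^{z-1}\dd x-\int_1^\infty(f-f_1)(x)x^{z-1}\dd x\\
+\sum_{m\ge1}\Big(\int_m^{m+1}f(x)x^{z-1}\dd x-\frac{2\pi}n\int_{[m,m+1)}y^{z-1}\nu(\dd y)\Big).
\end{multline*}
By \eqref{eq:reg} and \eqref{eq:hyp}, the $m$-th term of the series is $O((1+|z|)f(m)m^{\Re z-3/2})$. So $E$ is holomorphic in the strip $0<\Re z<\min(1,z_0+\frac12)$, and is $O(1+|z|)$ on closed substrips.

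\step{3}{The first pole.}
Suppose $z_0=1$, and let $z\uparrow1$. Then $D(z)\ge c/(1-z)$ by \eqref{eq:reg}, so the left-hand side of \eqref{eq:DE} is at least $c/(1-z)^2$. But $E(z)=O(1/(1-z))$. Hence $z_0<1$, and \eqref{eq:DE} extends $D$ meromorphically beyond the line $\Re z=z_0$.

Since $\nu\ge0$, Landau's theorem \cite[Chapter II, \S5]{Wid} says that $z_0$ is a singularity of $D$. Therefore $\sin\pi z_0=n/2$, which means that $n\le2$ and $z_0=\frac12\pm b$. The pole is simple if $n<2$, and simple or double if $n=2$. There is no other pole with $0<\Re z\le z_0+\delta$, for small $\delta>0$.

The right-hand side of \eqref{eq:mellin} decays exponentially as $|\Im z|\to\infty$, uniformly on closed substrips. We may thus invert \eqref{eq:mellin} and move the contour to $\Re z=z_0+\delta$. This gives $f_1(x)\sim Cx^{-z_0}$ for a simple pole and $f_1(x)\sim Cx^{-1/2}\ln x$ for a double pole. The constant is non-zero, hence positive.
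\end{proof}

\subsection{Transient and recurrent kernels}

\begin{defn}
A non-negative matrix $B=(B(m,j))_{m,j\ge1}$ is an \textbf{$n$-kernel} if, for some $c>0$,
\[
\sum_jB(m,j)=\frac n{2\pi}+O(m^{-1/2}),\qquad \sup_m\sum_jB(m,j)e^{c|j-m|/\sqrt m}<\infty .
\]
\end{defn}

The indices $j<m/2$ carry a total weight $O(e^{-c\sqrt m/2})$. Treating them separately and using \eqref{eq:reg}, we get, uniformly over Stieltjes functions $f$,
\begin{equation}\label{eq:Bf}
Bf(m)=\frac n{2\pi}f(m)\big(1+O(m^{-1/2})\big),\qquad \sum_jB(m,j)|j-m|f(j)\le C\sqrt m\,f(m).
\end{equation}
The same splitting, together with Lemma~\ref{lem:ring} and the asymptotics of $\beta_m$, shows that
\[
B^\circ(m,j):=\frac n2\,m(m+1)\beta_{m+1}R(m+1,j-1)\frac{\beta_{j-1}}j,\qquad
B^\bullet(m,j):=\frac n2\,\beta_mR(m,j)\,j\beta_j
\]
are $n$-kernels. They will govern unpointed and pointed maps respectively. Note that $B^\bullet$ is symmetric.

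For a non-negative sequence $s=(s_m)_{m\ge0}$ and an $n$-kernel $B$, set
\[
\sfS s(x):=\sum_{m\ge0}\frac{s_m}{x+m},\qquad \sfT f:=\sfS(Bf),\qquad \sfG s:=\sum_{\ell\ge0}\sfT^\ell\sfS s,
\]
with the convention $Bf(0)=0$. We call $s$ a \textbf{source} if it is non-zero and $s_m=O(m^{-2})$. Then $\sfS s$ is comparable to $1/x$ on $[1,\infty)$. We write $\delta_m$ for the unit mass at $m$.

We say that $B$ is \textbf{transient} if $\sfG s$ is finite for one source, hence for all of them, and \textbf{recurrent} otherwise. Being a sum of Stieltjes functions, $\sfG s$ is finite either everywhere or nowhere. Clearly $B$ is transient as soon as some finite $f\ge0$ satisfies $f\ge\sfT f+c/x$ on the positive integers.

A \textbf{harmonic function} is a finite, non-zero $\varphi\ge0$ with $\varphi=\sfT\varphi$. By \eqref{eq:Bf}, Lemma~\ref{lem:mellin} applies to harmonic functions, and to $\sfG s$ when it is finite.

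\begin{prop}\label{prop:pot}
Let $B$ be an $n$-kernel.
\begin{itemize}
\item[(i)] Suppose $B$ is transient. Then $\sfG s\sim Cx^{-1/2}L_-(x)$ for every source $s$. There is a harmonic function $\varphi$, unique up to a constant factor, and $\varphi\sim Cx^{-1/2}L_+(x)$. The finite non-negative solutions of $f=\sfS s+\sfT f$ are the functions $\sfG s+\kappa\varphi$, $\kappa\ge0$.
\item[(ii)] If $B$ is recurrent and has a harmonic function, then it has one with $\varphi\sim Cx^{-1/2}L_-(x)$.
\item[(iii)] If $B$ is transient and $n<2$, there exist $\varrho<1$ and a function $f$, comparable to $x^{-1/2}$ on $[1,\infty)$, such that $\sfT f\le\varrho f$ there.
\end{itemize}
\end{prop}

\begin{proof}
(i) The function $f_M:=\sfG\delta_M/\sfG\delta_M(1)$ is a Stieltjes function whose measure has mass $Bf_M(m)$ at each integer $m\ne M$. Let $\varphi$ be a subsequential limit as $M\to\infty$. By dominated convergence, $\varphi=\sigma+\sfT\varphi$ for some $\sigma\ge0$, and $\sigma=0$ by Lemma~\ref{lem:mellin}. So $\varphi$ is harmonic.

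Now let $\varphi$ be any harmonic function and $P:=\sfG s$. Since $\sfT^\ell P\to0$, the inequality $P\ge c\varphi$ cannot hold on all the positive integers. Each of $P$ and $\varphi$ has one of the two behaviours in Lemma~\ref{lem:mellin}. The only possibility is that $P$ has the smaller one and $\varphi$ the larger one.

If $\varphi'$ is harmonic and $\varphi'\sim\varphi$, then for each $\delta>0$ we have $|\varphi-\varphi'|\le\delta\varphi+C_\delta P$ on the positive integers. Applying $\sfT^\ell$, and letting $\ell\to\infty$ and then $\delta\to0$, gives $\varphi=\varphi'$. Finally, if $f=\sfS s+\sfT f$, then $f\ge\sfG s$ by iteration, and $f-\sfG s$ is harmonic or zero.

(ii) Choose a non-zero column $s:=B(\cdot,j)$, which is a source. Let $B'$ be the $n$-kernel obtained by replacing this column by zero. A harmonic function $\varphi$ with $\varphi(j)=1$ solves $\varphi=\sfS s+\sfT'\varphi$. So $B'$ is transient and $P:=\sfG's\le\varphi$. By (i), $P\sim Cx^{-1/2}L_-(x)$. Moreover
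\[
P=\sfT P+(1-P(j))\,\sfS s .
\]
As $B$ is recurrent, we must have $P(j)=1$. So $P$ is harmonic.

(iii) Let $f_0(x):=x^{-1/2}$, which is a Stieltjes function. We have $\sum_{m\ge1}m^{-1/2}/(x+m)\le\pi x^{-1/2}$. By \eqref{eq:Bf}, $\sfT f_0\le\frac n2f_0+C(1+\ln x)/x$ on $[1,\infty)$. Hence $\sfT f_0\le\varrho_0f_0+C_0/x$ for some $\varrho_0<1$ and $C_0>0$. The function $f:=f_0+C_0\sfG\delta_0$ is comparable to $f_0$ by (i), and $\sfT f\le f-(1-\varrho_0)f_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Take $u=1$, and let $t,q_m,w_p,\sigma$ be associated with the gasket weights $\hat g(1)$. Infinitely many $q_m$ are positive, by Lemma~\ref{lem:ring}. So \eqref{eq:w} gives $cp^{-5/2}\le w_p\le Cp^{-3/2}$, and $F_p^{1/p}\to t$. Equation \eqref{eq:fixed} reads
\begin{equation}\label{eq:q}
q_m=g_mt^m+n\sum_{j\ge0}R(m,j)(t/t_*)^{m+j}w_j .
\end{equation}
If $t>t_*$, Lemma~\ref{lem:ring} gives $q_m\ge c\,m^{-5/2}(t/t_*)^m$ for large $m$. This contradicts \eqref{eq:t}.

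If $t<t_*$, then $q_m$ decays exponentially. By \eqref{eq:w}, $w_p\sim Cp^{-3/2}$ if $\sigma>0$ and $w_p\sim Cp^{-5/2}$ if $\sigma=0$. By \eqref{eq:deriv}, the expected number of internal faces of degree $2m$ in the gasket is at most $\beta_pq_m/w_p\le Cp^2q_m$. This proves (i).

Suppose now that $t=t_*$. Let
\[
f:=\sigma+\sfS\nu,\qquad \nu_m:=\tfrac12m(m+1)\beta_{m+1}q_{m+1}.
\]
By \eqref{eq:w}, $f(p+1)=(p+1)w_p/\beta_p$ for $p\ge0$. So \eqref{eq:q} implies
\begin{equation}\label{eq:unpointed}
\nu_m=\tfrac12m(m+1)\beta_{m+1}g_{m+1}t_*^{m+1}+B^\circ f(m),\qquad m\ge1 .
\end{equation}
The first term vanishes for large $m$. By \eqref{eq:Bf}, Lemma~\ref{lem:mellin} applies to $f$. It gives $\sigma=0$, $n\le2$ and $w_p\sim Cp^{-2}L_\pm(p)$. Finally, $\nu_m\sim\frac n{2\pi}f(m)$ means that $q_m\sim nw_m$. This proves (ii). \qed

\section{Estimates on pointed maps}\label{sec:pointed}

In this section and the next, the parameters are non-generic critical.

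\subsection{The nested loops around a marked vertex}

Let $t(u):=t(u,\hat g(u))$ and
\[
\eps=\eps(u):=\ln\frac{t_*}{t(u)} .
\]
By \eqref{eq:deriv} with $p=1$, $t(u)$ is a power series in $u$ with non-negative coefficients and no constant term, and $t(1)=t_*$. So $\eps$ is a decreasing homeomorphism from $(0,1]$ to $[0,\infty)$, and we may use it as the parameter. Define
\begin{equation}\label{eq:r}
r^\eps(p):=\frac{F_p'(u)}{p\beta_p\,t(u)^p},\qquad p\ge1 .
\end{equation}
The derivative $F_p'(u)$ counts maps with a marked vertex, and is finite for $u<1$. The marked vertex lies either in the gasket or inside exactly one outermost loop. By \eqref{eq:deriv},
\[
F_p'(u)=\beta_pt(u)^p+\sum_{m\ge1}\frac{p\beta_p\beta_m}{2(p+m)}t(u)^{p+m}\,n\sum_{j\ge0}A_{m,j}F_j'(u),\qquad F_0'(u)=1 .
\]
Write $B:=B^\bullet$, and let $s$ be the source with $s_0=1$ and $s_m=\frac n2\beta_mR(m,0)$ for $m\ge1$. The last display becomes
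\begin{equation}\label{eq:pointed}
r^\eps=\sfS(s^\eps+B^\eps r^\eps),\qquad s_m^\eps:=e^{-\eps m}s_m,\quad B^\eps(m,j):=e^{-\eps(m+j)}B(m,j).
\end{equation}
For $\eps>0$, this extends $r^\eps$ to a Stieltjes function.

Finitely many loops surround the marked vertex, so $r^\eps$ is the sum of the series obtained by iterating \eqref{eq:pointed}. In particular $r^\eps\uparrow r^0=\sfG s$ as $\eps\downarrow0$. Therefore
\begin{equation}\label{eq:mean}
\overline V(p)=\frac{p\beta_p\,\sfG s(p)}{w_p},\qquad w_p:=t_*^{-p}F_p ,
\end{equation}
and the mean volume is finite if and only if $B$ is transient.

\begin{lem}\label{lem:harm}
The kernel $B^\bullet$ has a harmonic function $\varphi$ with $\varphi(x)\sim x^{-1/2}\LV(x)$.
\end{lem}

\begin{proof}
In the transient case this is Proposition~\ref{prop:pot}(i). In the recurrent case, $r^\eps(1)\to\infty$. A subsequential limit $f$ of $r^\eps/r^\eps(1)$ then satisfies $f=\sigma+\sfT f$, and $\sigma=0$ by Lemma~\ref{lem:mellin}. We conclude by Proposition~\ref{prop:pot}(ii).
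\end{proof}

\subsection{The limiting equation}

Let $K_b$ be the modified Bessel function of the second kind.

\begin{lem}\label{lem:bessel}
The finite positive solutions on $(0,\infty)$ of
\begin{equation}\label{eq:massive}
f(y)=\frac n{2\pi}\int_0^\infty\frac{e^{-2z}f(z)}{y+z}\,\dd z
\end{equation}
are the positive multiples of $y^{-1/2}e^yK_b(y)$.
\end{lem}

\begin{proof}
This function is a solution because $n=2\cos\pi b$ and, by \cite[6.627]{GR},
\[
\int_0^\infty\frac{z^{-1/2}e^{-z}K_b(z)}{y+z}\,\dd z=\frac\pi{\cos\pi b}\,y^{-1/2}e^yK_b(y).
\]
For uniqueness, let $f$ be a solution and set $\hat f(x):=\int_0^\infty e^{-(x+1)z}f(z)\,\dd z$ for $x\ge1$. This is finite. Equation \eqref{eq:massive} gives $f(y)=\frac n{2\pi}\int_1^\infty e^{-y(x-1)}\hat f(x)\,\dd x$, and hence
\[
\hat f(x)=\mathsf M\hat f(x):=\frac n{2\pi}\int_1^\infty\frac{\hat f(x')}{x+x'}\,\dd x' .
\]
So Lemma~\ref{lem:mellin} applies to $\hat f$.

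Let $f_0(x):=x^{-1/2}$. Changing variables to $\ln x'$, we see that $\mathsf M^\ell f_0(x)/f_0(x)$ is $(n/2)^\ell$ times the probability that a random walk started from $\ln x$, with step density $1/(2\pi\cosh(\xi/2))$, stays non-negative for $\ell$ steps. The walk is symmetric, so $\mathsf M^\ell f_0\to0$. It follows that $\hat f$ is not $O(f_0)$, and thus $\hat f\sim Cx^{-1/2}L_+(x)$.

Two solutions with the same constant $C$ satisfy $|\hat f_1-\hat f_2|\le\delta\hat f_1+C_\delta f_0$ for every $\delta>0$. Applying $\mathsf M^\ell$ shows that they are equal.
\end{proof}

\subsection{Scaling limit of the pointed partition function}

Let $f_\eps(y):=r^\eps(y/\eps)/r^\eps(1/\eps)$, and let $f_*$ be the solution of \eqref{eq:massive} with $f_*(1)=1$.

\begin{lem}\label{lem:shape}
(i) We have $f_\eps(y)\le C/y$ for all $y>0$ and $\eps\in(0,1]$. As $\eps\to0$, $f_\eps\to f_*$ locally uniformly.

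(ii) Let $\chi$ be a positive sequence with $\chi(m)\sim Cm^{-1/2}L(m)$, where $L\in\{L_-,L_+\}$. For some $C_\chi>0$, as $\eps\to0$,
\[
\sum_{m\ge1}\chi(m)\,(B-B^\eps)r^\eps(m)\sim C_\chi\,\eps^{-1/2}L(1/\eps)\,r^\eps(1/\eps).
\]
\end{lem}

\begin{proof}
From \eqref{eq:Bf} and $|e^{-\eps j}-e^{-\eps m}|\le\eps|j-m|$, we get
\begin{gather}
B^\eps r^\eps(m)=\Big(\frac n{2\pi}e^{-2\eps m}+O\big(m^{-1/2}+\eps\sqrt m\big)\Big)r^\eps(m),\label{eq:Beps}\\
B^\eps r^\eps(m)\le Ce^{-\eps m}r^\eps(m),\qquad (B-B^\eps)r^\eps(m)\le C\min(1,\eps m)\,r^\eps(m).\label{eq:Bbounds}
\end{gather}

(i) The measure $\nu_\eps$ of the Stieltjes function $f_\eps$ gives mass
\[
\eps\,\frac{s_m^\eps+B^\eps r^\eps(m)}{r^\eps(1/\eps)}
\]
to the point $\eps m$. Since $s_0=1$, we have $r^\eps(1/\eps)\ge\eps$. So \eqref{eq:Bbounds} gives $\nu_\eps([y,\infty))\le Ce^{-y}$ for $y\ge1$. Also $\nu_\eps([0,1])\le2f_\eps(1)=2$. The measures $\nu_\eps$ are thus tight with bounded mass, and $f_\eps(y)\le C/y$.

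Let $(f,\nu)$ be a subsequential limit, so that $f(y)=\int\nu(\dd z)/(y+z)$ and $f(1)=1$. When $\eps m$ stays in a compact subset of $(0,\infty)$, we have $s_m/r^\eps(1/\eps)=O(\eps)$. By \eqref{eq:Beps}, $\nu$ therefore has density $\frac n{2\pi}e^{-2z}f(z)$ on $(0,\infty)$. An atom at $0$ would give $f(z)\ge c/z$, and $\nu$ would be infinite. So $f$ solves \eqref{eq:massive}, and $f=f_*$ by Lemma~\ref{lem:bessel}.

(ii) Write $L=L_\pm$. Divided by $\eps^{-1/2}L(1/\eps)r^\eps(1/\eps)$, the sum is a Riemann sum in the variable $y=\eps m$. By \eqref{eq:Bf}, \eqref{eq:Beps} and (i), its integrand converges to a positive multiple of $y^{-1/2\pm b}(1-e^{-2y})f_*(y)$. By \eqref{eq:Bbounds} and (i), for any $\delta>0$ it is at most
\[
Cy^{-1/2\pm b}\max(y^\delta,y^{-\delta})\min(1,1/y).
\]
This is integrable if $\delta<\frac12-b$, and we conclude by dominated convergence.
\end{proof}

It remains to find the size of $r^\eps(1/\eps)$. This is where we use the symmetry of $B^\bullet$. For $\eps=\eps(u)\in(0,1]$, set
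\[
\Phi_p(\eps):=\LV(1/\eps)\,t_*^{-p}F_p'(u).
\]

\begin{prop}\label{prop:profile}
There is $C_1>0$ such that $\Phi_p(y/p)\to C_1K_b(y)$ as $p\to\infty$, locally uniformly in $y>0$. Moreover $\Phi_p(y/p)\le Cy^{-1/2}e^{-y}$ whenever $0<y\le p$. Finally, for some $C>0$,
\begin{equation}\label{eq:amp}
r^\eps(1/\eps)\sim C\,\frac{\sqrt\eps}{\LV(1/\eps)}\qquad\text{as }\eps\to0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be as in Lemma~\ref{lem:harm}, and set $\varphi(0):=\sum_{m\ge1}B\varphi(m)/m<\infty$. We compute the sum $\sum_{m\ge1}B\varphi(m)r^\eps(m)$, which is finite by Lemma~\ref{lem:shape}(i), in two ways. By symmetry of $B$, it equals $\sum_{m\ge1}\varphi(m)Br^\eps(m)$. By \eqref{eq:pointed} and $\sfS B\varphi=\varphi$, it equals $\sum_{m\ge0}\varphi(m)(s_m^\eps+B^\eps r^\eps(m))$. Hence
\[
\sum_{m\ge1}\varphi(m)\,(B-B^\eps)r^\eps(m)=\sum_{m\ge0}\varphi(m)s_m^\eps .
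\]
The right-hand side has a finite positive limit as $\eps\to0$. So Lemma~\ref{lem:shape}(ii) gives \eqref{eq:amp}. By \eqref{eq:r},
\[
\Phi_p(\eps)=p\beta_p\,e^{-\eps p}f_\eps(\eps p)\,\LV(1/\eps)\,r^\eps(1/\eps).
\]
Since $p\beta_p\sim\sqrt{p/\pi}$, the other two claims follow from \eqref{eq:amp} and Lemma~\ref{lem:shape}(i).
\end{proof}

\section{Proof of the scaling limit (Theorem~\ref{thm:B})}\label{sec:scaling}

\subsection{Convergence in distribution}

Set $a:=\alpha+\frac12\in(\frac32,\frac52)$. By Theorem~\ref{thm:A}, $w_p$ is regularly varying with index $-a$. We do not yet know how $\eps(u)$ behaves as $u\to1$. The idea is to recover this from the asymptotics of $w_p$.

Let $u_1$ be such that $\eps(u_1)=1$. Let $\mu$ be the measure on $(0,1]$ obtained by pushing forward $\dd u/\LV(1/\eps(u))$ on $[u_1,1)$ by the map $u\mapsto\eps(u)$. We have $F_p(u_1)\le t(u_1)^p=e^{-p}t_*^p$. Integrating $F_p'$, we get for $u\in[u_1,1]$,
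\begin{equation}\label{eq:integrated}
t_*^{-p}F_p(u)=\int\mathbf 1_{\{\eps\ge\eps(u)\}}\Phi_p(\eps)\,\mu(\dd\eps)+O(e^{-p}).
\end{equation}
Define $\mu_p$ by $\mu_p((0,y]):=\mu((0,y/p])/w_p$.

\step{1}{The measures $\mu_p$ converge vaguely to $C_2\,y^{a-1}\dd y$, for some $C_2>0$.}
For large $p$, $\Phi_p\ge c$ on $[1/p,2/p]$. So \eqref{eq:integrated} with $u=1$ gives $\mu([1/p,2/p])\le Cw_p$. Summing over dyadic scales gives $\mu((0,2/p])\le Cw_p$. Since $1<a<3$, it follows that
\begin{equation}\label{eq:mubound}
\mu_p((0,y])\le C\max(y,y^3),\qquad y>0,\ p\ge1 .
\end{equation}
Let $\mu_\infty$ be a subsequential vague limit on $(0,\infty)$. For $x>0$, apply \eqref{eq:integrated} with $u=1$ and $\lfloor xp\rfloor$ in place of $p$, and divide by $w_p$. By Proposition~\ref{prop:profile} and \eqref{eq:mubound}, we may pass to the limit:
\begin{equation}\label{eq:Ktransform}
C_1\int K_b(xy)\,\mu_\infty(\dd y)=x^{-a},\qquad x>0 .
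\end{equation}
By scaling, a multiple of $y^{a-1}\dd y$ satisfies \eqref{eq:Ktransform}. On the other hand,
\[
x^bK_b(xy)=2^{-1-b}y^b\int_0^\infty e^{-x^2\xi-y^2/(4\xi)}\,\xi^{-b-1}\,\dd\xi .
\]
Using twice the injectivity of the Laplace transform, we see that \eqref{eq:Ktransform} determines $\mu_\infty$. The claim follows.

\step{2}{The Laplace transform in terms of $\eps$.}
Suppose that $p\,\eps(u_p)\to y\in(0,\infty)$. By \eqref{eq:integrated} and Step 1,
\[
\bbE^{(p)}[u_p^V]=\frac{F_p(u_p)}{F_p(1)}\longrightarrow\frac{\int_y^\infty z^{a-1}K_b(z)\,\dd z}{\int_0^\infty z^{a-1}K_b(z)\,\dd z}.
\]
Since $a-2=\pm b$ and $K_{-b}=K_b$, the integrand is the derivative of $-z^{a-1}K_{a-1}(z)$. The limit therefore equals
\[
\frac2{\Gamma(a-1)}\Big(\frac y2\Big)^{a-1}K_{a-1}(y)=\bbE\big[e^{-y^2/(4Y)}\big],
\]
with $Y$ as in \eqref{eq:psi}.

\step{3}{From $\eps$ to $u$.}
By definition of $\mu$,
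\[
1-u=\int_{(0,\eps(u)]}\LV(1/\eps)\,\mu(\dd\eps).
\]
The index of regular variation of $\LV$ is $a-\theta$, and $w_p\LV(p)\sim C/v(p)$. Let $u$ be defined by $\eps(u)=y/p$, with $y>0$ fixed. By Step 1 and \eqref{eq:mubound}, for some $C_3>0$,
\begin{equation}\label{eq:ueps}
v(p)(1-u)\longrightarrow C_3\,y^\theta\qquad\text{as }p\to\infty .
\end{equation}
Now fix $\lambda>0$ and take $u_p:=e^{-\lambda/v(p)}$. By monotonicity, \eqref{eq:ueps} implies $p\,\eps(u_p)\to(\lambda/C_3)^{1/\theta}$. Step 2 then gives
\[
\bbE^{(p)}\big[e^{-\lambda V/v(p)}\big]\longrightarrow\psi_{\alpha,\theta}(c_*\lambda),\qquad c_*:=2^{-\theta}/C_3 .
\]
The limit is continuous at $\lambda=0$, which proves \eqref{eq:main}.

\subsection{The case of a finite mean volume}

Here $B=B^\bullet$ is transient and $\LV=L_+$. The asymptotics of $\overline V(p)$ follow from \eqref{eq:mean}, Proposition~\ref{prop:pot}(i) and Theorem~\ref{thm:A}. For the remaining claims, we start from
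\begin{equation}\label{eq:biased}
\frac{\bbE^{(p)}[Vu^{V-1}]}{\overline V(p)}=e^{-\eps p}\,\frac{r^\eps(p)}{r^0(p)} .
\end{equation}
Let $k^\eps:=s-s^\eps+(B-B^\eps)r^\eps\ge0$, and note that $k^\eps_0=0$. The difference $\Delta:=r^0-r^\eps$ satisfies $\Delta=\sfS k^\eps+\sfT\Delta$. Also $\sfT^\ell\Delta\le\sfT^\ell r^0\to0$. Hence
\begin{equation}\label{eq:resolvent}
r^0-r^\eps=\sfG k^\eps .
\end{equation}

\para{Proof of (i).}
Suppose $n<2$, so that $r^0(m)$ is comparable to $m^{-1/2-b}$. By \eqref{eq:Bbounds},
\[
k^\eps_m\le C\min(1,\eps m)\,m^{-1/2-b}\le C\eps^bm^{-1/2}.
\]
So $\sfS k^\eps\le C\eps^bx^{-1/2}$, and Proposition~\ref{prop:pot}(iii) gives
\[
\sfG k^\eps(p)\le C\eps^bp^{-1/2}\le C(\eps p)^b\,r^0(p).
\]
Thus \eqref{eq:biased} is at least $e^{-\eps p}(1-C(\eps p)^b)$. Take $u=e^{-\lambda/v(p)}$, and let $p\to\infty$ and then $\lambda\to0$. By \eqref{eq:ueps}, this lower bound tends to $1$. So the size-biased laws of $V/v(p)$ are tight. As $\overline V(p)/v(p)$ is bounded, $V/v(p)$ is uniformly integrable. Hence $\overline V(p)/v(p)\to c_*\bbE[X_{\alpha,\theta}]$, and (i) follows.

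\para{Proof of (ii).}
Fix $p\ge1$. Since $B$ is symmetric, $\sfG\delta_m(p)=\sfG\delta_p(m)$ for $m\ge1$. So \eqref{eq:resolvent} reads
\[
r^0(p)-r^\eps(p)=\sum_{m\ge1}\chi(m)k_m^\eps,\qquad \chi:=\sfG\delta_p\sim Cm^{-1/2}L_-(m).
\]
The terms $s_m-s_m^\eps$ contribute $O(\eps)$, because $s_m\le Ce^{-c\sqrt m}$ by Lemma~\ref{lem:ring}. Recall that $2b<1$. By Lemma~\ref{lem:shape}(ii), \eqref{eq:amp} and \eqref{eq:biased}, as $u\to1$,
\[
\overline V(p)-\bbE^{(p)}[Vu^{V-1}]\sim C\,\frac{L_-(1/\eps)}{L_+(1/\eps)} .
\]
By \eqref{eq:ueps}, the right-hand side is equivalent to $C(1-u)^{2b/\theta}$ if $n<2$, and to $C/|\ln(1-u)|$ if $n=2$. The left-hand side equals
\[
(1-u)\sum_{N\ge0}u^N\,\bbE^{(p)}[V\mathbf 1_{\{V\ge N+2\}}].
\]
These coefficients are monotone, and $2b/\theta=4/\gamma^2-1<1$ in both phases. Karamata's Tauberian theorem for power series \cite[Section XIII.5]{Fel} gives (ii). This completes the proof of Theorem~\ref{thm:B}. \qed

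\subsection{Joint convergence with the perimeter cascade}

Label the loops by the Ulam tree $\mathcal U$ according to their nesting, with the boundary as the root and siblings ranked by decreasing outer length. For $\omega\in\mathcal U$, let $\chi^{(p)}(\omega)$ and $V(\omega)$ be the half-perimeter and the volume of the map inside the loop $\omega$. Both are $0$ if there is no such loop.

The cascade $(Z_\alpha(\omega))_{\omega\in\mathcal U}$ of \cite{CCM} starts from $Z_\alpha(\varnothing)=1$. The ratios between the values of the children of a node and the value of that node have the following law, independently for each node. Take the ranked jumps of a spectrally positive $\alpha$--stable process up to its hitting time of $-1$, and bias by the inverse of this time. We use two known facts, in this subsection only.
\begin{itemize}
\item[(a)] Consider a critical Boltzmann map of perimeter $2p$ with $\beta_mq_m\sim Cm^{-\alpha-1}$, or with $\alpha=\frac32$ and $\beta_mq_m\sim Cm^{-5/2}\ln m$. The ranked half-degrees of its internal faces, divided by $p$, converge in distribution to $(Z_\alpha(i))_{i\ge1}$. See \cite[Proposition 3]{CCM} and \cite[Proposition C.3]{ADH}. These are stated for the rigid gasket, but their proofs use only criticality and this tail.
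\item[(b)] For $\alpha\in(1,2)$, $\psi_{\alpha,2}(\lambda)=\bbE\big[\prod_i\psi_{\alpha,2}(\lambda Z_\alpha(i)^2)\big]$, see \cite[Lemma 10]{CCM}. By \eqref{eq:psi}, the same holds with $\theta$ in place of $2$.
\end{itemize}

\begin{cor}\label{cor:joint}
For all non-generic critical parameters, in the product topology,
\[
\Big(\frac{\chi^{(p)}(\omega)}p,\frac{V(\omega)}{c_*v(p)}\Big)_{\omega\in\mathcal U}\xrightarrow{(\mathrm d)}\big(Z_\alpha(\omega),\mathcal A(\omega)\big)_{\omega\in\mathcal U}.
\]
The limit is characterised by two properties. First, $\mathcal A(\omega)=\sum_i\mathcal A(\omega i)$ for all $\omega$. Second, given the first $\ell$ generations of $Z_\alpha$, the variables $\mathcal A(\omega)/Z_\alpha(\omega)^\theta$ in generation $\ell$ are independent copies of $X_{\alpha,\theta}$.
\end{cor}

\begin{proof}
Fact (a) applies to the gasket, by Theorem~\ref{thm:A}. Given the gasket, its faces are filled independently. A face of large degree $2m$ receives a ring of inner length $2j$ with probability $nR(m,j)w_j/q_m$, and then a map with law $\bbP^{(j)}$. By Lemma~\ref{lem:ring}, $j/m\to1$ in probability.

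By induction on the generation, the perimeters converge to $Z_\alpha$. Theorem~\ref{thm:B} then gives tightness, and shows that every subsequential limit has the second property. In the limit $\mathcal A(\omega)\ge\sum_i\mathcal A(\omega i)$, and by (b) the two sides have the same law. So they are almost surely equal. The two properties determine the joint law of the first $\ell$ generations, for every $\ell$.
\end{proof}

\appendix

\section{Construction of non-generic critical models}\label{app:construct}

Fix $n$ and a polynomial $\bar H$ with coefficients $\bar h_{i,j}$, satisfying our standing assumptions and $\bar H(1,1)=1$. Fix also a finitely supported sequence $\bar g\ge0$ with $\bar g_m>0$ for some $m\ge2$. For $\lambda\ge0$ and $t>0$, consider the weights
\begin{equation}\label{eq:family}
g_m=\lambda\bar g_mt^{-m},\qquad h_{i,j}=\bar h_{i,j}\,t^{-(i+j)/2}.
\end{equation}
Then $t_*=t$, while $R$, $B^\circ$ and $B^\bullet$ do not depend on $(\lambda,t)$.

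\begin{prop}\label{prop:line}
Suppose that $B^\circ$ is transient and that $B^\bullet$ has a harmonic function. There exist $\lambda_0>0$ and an affine function $\tau$ such that \eqref{eq:family} is non-generic critical if and only if $\lambda\in[0,\lambda_0]$ and $t=\tau(\lambda)$. Case $(+)$ holds for $\lambda<\lambda_0$ and Case $(-)$ for $\lambda=\lambda_0$.
\end{prop}

\begin{proof}
Let $\sfG^\circ$ and $\varphi^\circ$ be the operator and the harmonic function associated with $B^\circ$, with $\varphi^\circ(1)=1$. Set
\[
\bar s_m:=\tfrac12m(m+1)\beta_{m+1}\bar g_{m+1},\qquad \lambda_0:=1/\sfG^\circ\bar s(1).
\]

\step{1}{Necessity.}
At a non-generic critical point, the function $f$ in \eqref{eq:unpointed} solves $f=\sfS(\lambda\bar s+B^\circ f)$, and $f(1)=w_0=1$. By Proposition~\ref{prop:pot}(i), $\lambda\le\lambda_0$ and
\begin{equation}\label{eq:fline}
f=\lambda\,\sfG^\circ\bar s+(1-\lambda/\lambda_0)\,\varphi^\circ .
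\end{equation}
The same proposition identifies the two cases. Moreover,
\begin{equation}\label{eq:recover}
w_p=\frac{\beta_pf(p+1)}{p+1},\qquad q_m=\lambda\bar g_m+n\sum_jR(m,j)w_j,\qquad t=4+2\sum_m\beta_mq_m .
\end{equation}
So $t$ is an affine function $\tau(\lambda)$.

\step{2}{Sufficiency.}
Given $\lambda\in[0,\lambda_0]$, define $f,w,q,t$ by \eqref{eq:fline} and \eqref{eq:recover}, and set $\hat g_m:=q_mt^{-m}$. Then $t$ solves \eqref{eq:t} with $u=1$. The relation $f(1)=1$ says that $\sigma=0$, so $t$ is the smallest solution. By \eqref{eq:w}, $W_p(1,\hat g)=w_pt^p$. Thus $\tilde F_p:=w_pt^p$ solves \eqref{eq:fixed}. By minimality, $F_p\le\tilde F_p$, and the parameters are admissible.

It remains to prove equality. Let $\Delta(p):=(\tilde F_p-F_p)/(p\beta_pt^p)$ for $p\ge1$, so that $0\le\Delta(p)\le p^{-2}$. Since $W_p$ is a power series in $\hat g$ with non-negative coefficients,
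\[
\tilde F_p-F_p\le\sum_m\frac{\partial W_p}{\partial\hat g_m}(1,\hat g)\;n\sum_{j\ge1}A_{m,j}(\tilde F_j-F_j).
\]
By \eqref{eq:deriv}, this means $\Delta\le\sfT^\bullet\Delta$, where $\sfT^\bullet:=\sfS B^\bullet$.

Let $\varphi$ be harmonic for $B^\bullet$. As $\varphi(p)\ge c/p$, the ratio $\Delta/\varphi$ tends to $0$, and so it attains its maximum $M$. Suppose $M>0$. Then $\Delta(j)<M\varphi(j)$ for large $j$, and $B^\bullet$ has infinitely many non-zero columns. So $\Delta\le\sfT^\bullet\Delta<M\varphi$ everywhere, which is absurd. Hence $F=\tilde F$, and $F_p^{1/p}\to t=t_*$.
\end{proof}

We now give a criterion for transience. The second test sequence below is taken from the step distribution $1/(4k^2-1)$ of the special critical weights used in \cite{Budd}.

\begin{lem}\label{lem:crit}
The kernel $B^\bullet$ is transient if
\begin{equation}\label{eq:crit1}
n\sum_{j\ge1}R(m,j)\le2\qquad\text{for all }m\ge1 .
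\end{equation}
The kernel $B^\circ$ is transient if
\begin{equation}\label{eq:crit2}
n\sum_{j\ge0}\frac{R(m,j)}{(2j+1)(2j+3)}<\frac2{(2m-1)(2m-3)}\qquad\text{for all }m\ge2 .
\end{equation}
\end{lem}

\begin{proof}
For integers $k\ge1$,
\[
\sum_{m\ge0}\frac{\beta_m}{k+m}=\int_0^1\frac{x^{k-1}}{\sqrt{1-x}}\,\dd x=\frac1{k\beta_k}.
\]
Let $f(k):=1/(k\beta_k)$. Under \eqref{eq:crit1}, $B^\bullet f(m)\le\beta_m$ for $m\ge1$. So $\sfS B^\bullet f(k)\le f(k)-1/k$, and $B^\bullet$ is transient.

Next, let
\[
f(k):=\frac{k}{\beta_{k-1}(2k-1)(2k+1)}=\frac1{4(k+1)\beta_{k+1}}=\sum_{m\ge1}\frac{\beta_{m-1}}{4(k+m)} .
\]
Under \eqref{eq:crit2}, $B^\circ f(m)<\beta_{m-1}/4$ for $m\ge1$. So $\sfS B^\circ f(k)\le f(k)-c/k$, and $B^\circ$ is transient.
\end{proof}

By Lemma~\ref{lem:ring}, both conditions hold for any $\bar H$ when $n$ is small enough. On quadrangulations with $h_2\le h_1$, they hold up to $n=2$, as we now check.

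\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\bar g=\delta_2$ and
\[
\bar H(x,y)=(1-2\rho)xy+\rho(x^2+y^2),\qquad \rho:=\frac{h_2}{h_1+2h_2}\in[0,\tfrac13].
\]
If $\rho=0$, then $R(m,j)=\mathbf 1_{\{m=j\}}$ and both conditions are clear. Suppose $\rho>0$. For $y\in[-1,1]$, the equation $\bar H(x,y)=1$ has one positive root $x(y)$, and its other root is $-x(-y)$. As in \eqref{eq:roots},
\[
\sum_jR(m,j)y^{2j}=x(y)^{-2m}+x(-y)^{-2m}.
\]
We have $x(1)=1$, $x(0)=\rho^{-1/2}$ and $x(-1)=(1-\rho)/\rho$. Since $\rho\le(1-\rho)^2$,
\[
\sum_{j\ge1}R(m,j)=1+\Big(\frac\rho{1-\rho}\Big)^{2m}-2\rho^m\le1 .
\]
This gives \eqref{eq:crit1}.

On the curve $\bar H=1$, expanding both sides shows that
\[
(x^2-1)\,\partial_y\bar H-(1-y^2)\,\partial_x\bar H=(1-3\rho)(x+y)(x-y)^2 .
\]
At $x=x(y)$ we have $\partial_x\bar H>0$, because $x(y)$ is the larger root. We also have $x(y)+y>0$, because $\bar H(|y|,y)=(4\rho-1)y^2<1$ for $y<0$. As $x'=-\partial_y\bar H/\partial_x\bar H$, we deduce that $1-y^2\le-(x(y)^2-1)\,x'(y)$. Therefore, for $m\ge2$,
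\begin{align*}
2\sum_j\frac{R(m,j)}{(2j+1)(2j+3)}&=\int_{-1}^1x(y)^{-2m}(1-y^2)\,\dd y\\
&\le\int_1^{x(-1)}x^{-2m}(x^2-1)\,\dd x<\frac2{(2m-1)(2m-3)} .
\end{align*}
This gives \eqref{eq:crit2}.

Both kernels are thus transient. So the mean volume is finite, $B^\bullet$ has a harmonic function, and Proposition~\ref{prop:line} applies. Finally, the gasket weights are critical at each of these points. Increasing a weight strictly increases some $\hat g_m$, after which \eqref{eq:t} has no solution.
\end{proof}

\section{A model with infinite mean volume}\label{app:dual}

\begin{prop}\label{prop:dual}
There exist non-generic critical parameters with $n\in[1,\frac32]$ and infinite mean volume, both in Case $(+)$ and in Case $(-)$.
\end{prop}

\begin{proof}
We let the loops cross quadrangles and hexagons through opposite edges. More precisely, take $\bar H=\eta xy+(1-\eta)x^2y^2$ with $\eta\in(0,1)$. By \eqref{eq:roots},
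\[
R(m,j)=\big(1+(1-\eta)^{2m}\big)\mathbf 1_{\{m=j\}} .
\]
By \eqref{eq:crit1}, $B^\bullet$ is transient for $n=1$.

We claim that $B^\bullet$ is recurrent for $n=\frac32$ and small $\eta$. Otherwise, the functions $\sfG\delta_0/\sfG\delta_0(1)$ would converge, along a sequence $\eta\to0$, to a Stieltjes function $f$ whose measure has mass $\frac32m\beta_m^2f(m)$ at each $m\ge1$. This is \eqref{eq:hyp} with $3$ in place of $n$, which Lemma~\ref{lem:mellin} forbids.

Fix such an $\eta$, and let $n_c\in[1,\frac32]$ be the supremum of those $n$ for which $B^\bullet$ is transient. By Proposition~\ref{prop:pot}(iii), $B^\bullet$ is recurrent at $n_c$. As $n\uparrow n_c$, we have $\sfG\delta_0(1)\to\infty$ by monotone convergence. Arguing as in Lemma~\ref{lem:harm}, a subsequential limit of $\sfG\delta_0/\sfG\delta_0(1)$ is a harmonic function $\varphi$ for $B^\bullet$ at $n_c$.

Take $n=n_c$. The non-zero entries of $B^\circ$ are
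\[
B^\circ(k-1,k+1)=\frac{k-1}{k+1}B^\bullet(k,k),\qquad k\ge2 .
\]
Set $f(x):=\varphi(x-1)$ for $x\ge1$, which is finite because $\varphi(0)<\infty$. Then
\[
\sfS B^\circ f(x)\le\sum_{k\ge2}\frac{B^\bullet(k,k)\varphi(k)}{x-1+k}=f(x)-\frac{B^\bullet(1,1)\varphi(1)}x .
\]
So $B^\circ$ is transient. Proposition~\ref{prop:line} provides non-generic critical parameters in both cases. Their mean volume is infinite by \eqref{eq:mean}.
\end{proof}

\end{document}
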